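# A short forward proof of the structure theorems for multi-terminal real-time coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nayyar and Teneketzis found sufficient statistics for real-time encoders that observe conditionally independent Markov chains. They proved one theorem for noisy channels, using Markov decision theory, and one for noiseless channels, using a fictitious coordinator and a dynamic program. We prove both by one elementary substitution. Going forward in time, we give the existing code a pretended past, chosen as a function of the statistic. The proof is self-contained and needs no controlled Markov process, value function, backward induction or coordinator.

## 1. The theorem

All alphabets and the horizon $T$ are finite. There are $n$ encoders and a hidden random variable $A$. Given $A$, the observation processes $X^1,\dots,X^n$ are independent Markov chains with transition probabilities $p^i_t(x_t\mid x_{t-1},a)$. The channel noises $N^i_t$ are mutually independent and independent of $(A,X^1,\dots,X^n)$. The system is

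$$
Z^i_t=f^i_t(X^i_{1:t}),\qquad Y^i_t=h^i_t(Z^i_t,N^i_t),\qquad M^i_t=l^i_t(M^i_{t-1},Y^i_t),\qquad \hat X_t=g_t(Y^{1:n}_t,M^{1:n}_{t-1}),
$$

with given channels $h^i_t$ and constant $M^i_0$. Letting $f^i_t$ also read $Z^i_{1:t-1}$ adds nothing, because those symbols are functions of $X^i_{1:t-1}$.

A *design* is a choice of encoders $f$, memory updates $l$ and decoder $g$. Given distortion functions $\rho_t\ge0$, its cost is

$$
J=\mathbb E\sum_{t=1}^T\rho_t(A,X^{1:n}_t,\hat X_t).
$$

Problem **P1** is to minimize $J$. Problem **P2** is the case of noiseless channels and perfect receiver memory: $Y^i_t=Z^i_t$ and $M^i_t=Z^i_{1:t}$. We let memory alphabets depend on $t$, so every P2 design is a P1 design.

Define the statistics

$$
b^i_t=P(A\in\cdot\mid X^i_{1:t}),\qquad S^i_t=(X^i_t,b^i_t),
$$

$$
\mu^i_t=P(M^i_{t-1}\in\cdot\mid Z^i_{1:t-1}),\qquad \xi^i_t=P(S^i_t\in\cdot\mid Z^i_{1:t}).
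$$

Take $S^i_0$ to be a constant, so that $\xi^i_0$ is constant too. The beliefs $\mu^i_t$ and $\xi^i_t$ are always computed under the design in use. Under any design, each statistic takes finitely many values. We condition only on events of positive probability, and extend rules arbitrarily to arguments that do not occur.

**Theorem (Nayyar and Teneketzis [1]).** *Fix any design and any encoder $i$.*

**(a)** *Without increasing $J$, one can change encoder $i$ alone so that, for all $t$,*

$$
Z^i_t=F^i_t(X^i_t,b^i_t,\mu^i_t).
$$

**(b)** *In P2, without increasing $J$, one can change only encoder $i$ and the decoder so that, for all $t$,*

$$
Z^i_t=F^i_t(X^i_t,b^i_t,\xi^i_{t-1}),\qquad
\xi^i_t=\gamma^i_t\big(\xi^i_{t-1},Z^i_t,F^i_t(\cdot,\xi^i_{t-1})\big),
$$

*where the maps $\gamma^i_t$ depend only on the law of the source.*

**(c)** *P1 has a globally optimal design in which all encoders have form (a), and P2 has one in which all encoders have form (b). In both, $\hat X_t$ can be taken to minimize the posterior expected distortion given the decoder's inputs. The maps $F^i_t$ are deterministic, and randomized encoders do no better.*

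For $n=2$ this contains the two main results of [1], Theorems 1 and 5, and the decoder results, Theorems 2 and 3. General $n$ gives Theorems 6 and 7 there, and $n=1$ gives Theorems 8 and 9.

## 2. Previous proofs and what is new

The single-encoder precursors are due to Witsenhausen [2], Walrand and Varaiya [3], and Teneketzis [4].

In [1], part (a) is proved by showing that $(X_t,b_t,\mu_t)$ is a controlled Markov process, expressing the stage cost through it, and citing Markov decision theory. For part (b), the authors introduce a coordinator who chooses partial encoding functions, and show that the coordinator's problem is equivalent to the original. They then express the receiver's posterior and the stage cost through $\xi_t$, and verify a dynamic program.

Later treatments extend this machinery.

- Nayyar, Mahajan and Teneketzis [5] develop the coordinator argument into a general five-stage reduction to a partially observed Markov decision process.
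- Tavafoghi, Ouyang and Teneketzis [6] give a general theory of sufficient information, with the present model among its examples.
- Yüksel [7] and Kaspi and Merhav [8] prove related single-encoder theorems using backward induction and Markov decision theory.

**The contribution here is the proof.** Its only optimization step is the lemma below, a finite form of Blackwell's principle of irrelevant information [9]. That principle is usually applied backward in time, with the current action as the decision. We apply it forward in time, and the decision is *which past to feed to all the remaining rules*. In (b), the same pretended past is fed to the encoder and the decoder, which removes the need for a coordinator.

The argument has relatives. Forward replacement of policies is classical in single-agent control [10, 11], and Oliehoek et al. [12] merge probabilistically equivalent histories of one agent in a team. The statistics themselves, and the idea of exploiting what the encoder and receiver both know, come from [1]. I know of no earlier proof of the theorem by this substitution.

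## 3. The proof

### The substitution lemma

**Lemma.** *Let $H$ take finitely many values, and let $\Sigma$ be a function of $H$. Suppose that the conditional law of a random element $\Omega$ given $H$ depends only on $\Sigma$. Then for every cost $c\ge0$ there is a map $r$, from values of $\Sigma$ to values of $H$, such that*

$$
\mathbb E\,c(r(\Sigma),\Omega)\le \mathbb E\,c(H,\Omega).
$$

*Proof.* Put $C(u,\sigma)=\mathbb E[c(u,\Omega)\mid\Sigma=\sigma]$, and let $r(\sigma)$ minimize $C(\cdot,\sigma)$. The left side is $\mathbb E\,C(r(\Sigma),\Sigma)$. By the hypothesis, the right side is $\mathbb E\,C(H,\Sigma)$. ∎

### One fact about the source

Fix encoder $i$ and drop its superscript. Let $V=(X^j_{1:T},N^j_{1:T})_{j\ne i}$. The other encoders and all memory updates stay fixed in (a) and (b), so $V$ determines every variable in the other branches.

The joint law is $P(a,v,x_{1:T})=P(a,x_1)P(v\mid a)\prod_{k\ge2}p_k(x_k\mid x_{k-1},a)$. Hence, for $t\ge1$ and $k\ge2$,

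$$
P(a,v,x_{t+1:T}\mid x_{1:t})=b_t(a)\,P(v\mid a)\prod_{m>t}p_m(x_m\mid x_{m-1},a),
$$

$$
b_k(a)\propto b_{k-1}(a)\,p_k(x_k\mid x_{k-1},a).
$$

The first formula involves $x_{1:t}$ only through $S_t$. The second makes $S_{t:T}$ a function of $(S_t,X_{t+1:T})$. Therefore

$$
\text{the law of }(A,V,S_{t:T})\text{ given }X_{1:t}\text{ depends only on }S_t. \tag{1}
$$

This also holds, trivially, for $t=0$.

### Proof of (a)

For $t=1,\dots,T$, in this order, modify the current design as follows. Take

$$
H=X_{1:t},\qquad \Sigma=(S_t,\mu_t),\qquad \Omega=\big((A,V,S_{t:T}),\ M_{t-1},\ N_{t:T}\big).
$$

Given $H$, the symbols $Z_{1:t-1}$ are fixed, and $M_{t-1}$ is a function of these symbols and $N_{1:t-1}$. The noises are independent of one another and of $(A,V,X_{1:T})$. So, given $H$, the three blocks of $\Omega$ are independent and the second has law $\mu_t$. The law of the first is determined by $S_t$, by (1), and the law of the third is fixed. Thus the lemma applies.

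Let $c(u,\Omega)$ be the total distortion at times $t,\dots,T$ when the encoder sends $f_k(u,X_{t+1:k})$ at each time $k\ge t$. This is a function of $(u,\Omega)$, since $\Omega$ supplies the source values, the starting memory, the noise and the other branches. The current design incurs $c(H,\Omega)$.

Take $r$ from the lemma, and let the encoder send instead

$$
Z_k=f_k\big(r(S_t,\mu_t),\,X_{t+1:k}\big),\qquad k\ge t.
$$

This is a valid encoder, because $(S_t,\mu_t)$ is a function of $X_{1:t}$. The change affects neither $(H,\Sigma,\Omega)$ nor the distortion before time $t$, so $J$ does not increase.

Now $Z_t=f_t(r(S_t,\mu_t))$ has the required form. Later steps change only rules after time $t$, so they preserve this identity. ∎

### Proof of (b)

In P2, $\mu_t$ is the point mass at $Z_{1:t-1}$. By (a), we may therefore assume that

$$
Z_k=\varphi_k(S_k,Z_{1:k-1}),\qquad \hat X_k=g_k(Z_{1:k},Z^-_{1:k})\qquad\text{for all }k, \tag{2}
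$$

where $Z^-$ denotes the other encoders' symbols. Again go through $t=1,\dots,T$, now taking

$$
H=Z_{1:t-1},\qquad \Sigma=\xi_{t-1},\qquad \Omega=(A,V,S_{t:T}).
$$

Since $H$ is a function of $X_{1:t-1}$, fact (1) at time $t-1$ gives

$$
P(\Omega\in\cdot\mid H)=\sum_s\xi_{t-1}(s)\,P(\Omega\in\cdot\mid S_{t-1}=s). \tag{3}
$$

Thus the lemma applies.

Let $c(u,\Omega)$ be the total distortion at times $t,\dots,T$ when *both* rules in (2) are run, for $k\ge t$, with $u$ in place of $Z_{1:t-1}$. This is a function of $(u,\Omega)$, since $u$ and $S_{t:T}$ generate $Z_t,\dots,Z_T$ recursively, and $V$ determines $Z^-$. The current design incurs $c(H,\Omega)$.

Take $r$ from the lemma, and use instead

$$
Z_k=\varphi_k\big(S_k,\ r(\xi_{t-1}),Z_{t:k-1}\big),\qquad
\hat X_k=g_k\big(r(\xi_{t-1}),Z_{t:k},\ Z^-_{1:k}\big),\qquad k\ge t.
$$

Because $\xi_{t-1}$ is a function of $Z_{1:t-1}$, this is again a design of form (2). The change affects neither $(H,\Sigma,\Omega)$ nor the earlier distortion, so $J$ does not increase. Now

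$$
Z_t=\varphi_t(S_t,r(\xi_{t-1}))=:F_t(S_t,\xi_{t-1}),
$$

and later steps preserve this identity.

For the update of $\xi_t$, take the $S_t$-marginal of (3) and condition further on $Z_t$:

$$
\xi_t(s')\ \propto\ \mathbf 1\{F_t(s',\xi_{t-1})=Z_t\}\sum_s\xi_{t-1}(s)\,P(S_t=s'\mid S_{t-1}=s). \tag{4}
$$

The transition probability in (4) depends only on the source, so (4) defines $\gamma_t$. ∎

### Proof of (c)

There are finitely many designs, so one is optimal. Randomization cannot improve on it: conditioning on the random seeds expresses a randomized cost as an average of deterministic costs.

Starting from an optimal design, apply (a), or (b) in P2, for $i=1,\dots,n$ in turn. The statistics of one encoder involve neither the other encoders nor the decoder, so each application preserves the forms already obtained.

Finally, let $\hat X_t$ minimize the posterior expected distortion given the decoder's inputs. This minimizes each term of $J$ over $g_t$ and changes no encoder or statistic. ∎

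## 4. What has been removed

Section 3 relies on no outside result. The table shows what becomes of each step of the original proof.

| Step in [1] | Here |
|---|---|
| Update of $b_t$ (Lemma 1) | One line of Bayes' rule |
| Update of $\mu_t$ (Lemma 2) | Not needed |
| Controlled Markov property and stage cost (Lemmas 3, 4) | Fact (1) and independence of the noise |
| Coordinator's problem and its equivalence to the original | Not needed |
| Receiver's posterior in terms of $\xi_t$ (Lemma 5) | Not needed |
| Update of $\xi_t$ (Lemma 6, part 1) | Formula (4), which the optimality argument does not use |
| Coordinator's stage cost (Lemma 6, part 2) | Not needed |
| Markov decision theorem and dynamic program (Theorem 4, Appendix E) | The substitution lemma |

The same saving applies against the general reduction in [5], which needs the coordinator, the equivalence and the theorem on partially observed Markov decision processes. A dynamic program rebuilds the future rules, so it must describe how the statistic evolves and what each stage costs. The substitution reuses the existing future rules, including the decoder, so the cost $c$ never has to be calculated. It proves the structure theorem but does not supply a recursion for computing an optimal code.

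## 5. Infinite horizon

The proof never starts from the terminal time, so it extends beyond the finite horizon treated in [1].

**Corollary.** *The theorem holds for $T=\infty$ with $J=\sum_{t\ge1}\mathbb E\rho_t\in[0,\infty]$. In particular, it holds for discounted distortion.*

*Proof.* Fact (1) holds for every finite truncation, and hence for the infinite sequences. At each step $H$ still takes finitely many values, so every substitution remains valid.

The rules up to time $t$ never change after step $t$. The steps therefore define a limiting design of the required form. Its expected distortion up to time $t$ equals that of the design after step $t$, and so is at most the original $J$. Letting $t\to\infty$ proves (a) and (b).

For (c), the designs form a countable product of finite sets, which is compact. The cost $J$ is the supremum of its partial sums, each of which depends on finitely many rules. Hence $J$ is lower semicontinuous and attains its minimum. The rest of the proof is unchanged. ∎

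The corollary makes no claim about stationary codes or average distortion. For a single encoder with a fully observed source, those questions are treated by Wood, Linder and Yüksel [13].
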